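# Ground State Pressure and Energy Density of a Two-Dimensional Bose Gas Beyond the Loop Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a dilute homogeneous Bose gas at zero temperature in two dimensions, with a repulsive potential that falls off as $r^{-2-\sigma}$, $0<\sigma<2$. Aligned dipoles are the case $\sigma=1$. We prove, in the thermodynamic limit, that the pressure and energy density agree with those of hard disks of the same scattering length to all orders in the coupling constant. We determine the leading difference in closed form. For dipoles, the energy density is lowered by a term proportional to $\rho^{5/2}|\log\rho a^2|^{-3/2}$.

## I. Introduction

Cold atomic gases can be confined so tightly that their motion is planar [1]. Dipoles aligned perpendicular to such a plane repel each other through a $1/r^3$ potential. It is natural to ask how far the equation of state of these gases is fixed by the scattering length $a$ alone.

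In three dimensions, the first quantum correction to the energy density depends only on $a$ [2]. The second involves a further parameter [3].

In two dimensions, with $\hbar=2m=1$, the expansion parameter is
$$g=\frac{8\pi}{\log(8e^{-2\gamma}/\mu a^2)},\tag{1}$$
where $\mu$ is the chemical potential and $\gamma$ is Euler's constant. The first two terms of the pressure are due to Schick [4] and Popov [5]. Andersen [6] went to two loops and summed logarithms with the renormalization group. Mora and Castin [7] found a different two-loop constant, which agrees with Monte Carlo data:
$$\mathcal P=\mu^2\Big[\frac1{2g}-\frac1{32\pi}+\frac{Ig}{16\pi^3}+\dots\Big],\qquad I\simeq1.0005 .\tag{2}$$
Lieb and Yngvason [8] proved the first term. Fournais, Girardot, Junge, Morin and Olivieri [9] proved the second, for a class of potentials that includes power-law tails.

Corrections from the effective range and from three-body scattering have been studied in Refs. [10–12]. For dipoles, Monte Carlo energies depart from the hard-disk values at $\rho a^2\gtrsim10^{-6}$ [13]. The work closest to ours is by Astrakharchik *et al.* [14], who model this departure by inserting an energy-dependent scattering length into the universal equation of state. Quasi-two-dimensional dipoles have been treated in Bogoliubov theory [15]. None of these treatments controls the error.

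In this paper we find where universality ends for repulsive power-law tails. The main results are Eqs. (35)–(38). The term we obtain is smaller than every term of Eq. (2), so it cannot be isolated by estimating two pressures separately. We instead deform one potential into the other at fixed $a$ and control the exact pair distribution along the way. Condensation is not assumed.

Sec. II sets up the framework. Sec. III treats the pair distribution at short distances, and Sec. IV bounds the fluctuations of the field. In Sec. V we determine the pair distribution at the healing length. The pressure and energy density follow in Sec. VI, and Sec. VII is a summary. Integrals are collected in an appendix.

## II. Framework

### A. Potentials

The Hamiltonian is $H=-\sum_i\nabla_i^2+\sum_{i<j}V(x_i-x_j)$. The potential is radial and measurable, takes values in $[0,\infty]$, and satisfies
$$V(r)=\lambda r^{-2-\sigma}+O(r^{-2-\sigma'})\quad(r\to\infty),\qquad \lambda>0,\quad0<\sigma<\sigma'<2 .\tag{3}$$
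The pressure is $\mathcal P=-\lim L^{-2}\inf\operatorname{spec}(H-\mu N)$. We use the standard facts that this limit is independent of boundary conditions and that the energy density $\mathcal E(\rho)$ is its Legendre transform [16]. The subscript hd denotes hard disks with the same $a$.

Until the end of Sec. VI A, we rescale lengths so that $\mu=1$. Then $a\sim e^{-4\pi/g}\to0$, $\lambda$ is a fixed multiple of $a^\sigma$, and the remainder in Eq. (3) carries a factor $a^{\sigma'}$. We use the following notation.

- $C$ and $c$ are positive constants independent of $g$. Terms of order $a^c$ are called negligible.
- $X\prec Y$, or $X=O_\prec(Y)$, means $|X|\le C_\eta g^{-\eta}Y$ for every $\eta>0$.
- $\Lambda(r)=\log[4/\min(r,2)]$ and $\int_k=\int d^2k/(2\pi)^2$.
- $\omega_s(x)=e^{-x^2/s^2}/\pi s^2$, so that $\hat\omega_s=e^{-s^2k^2/4}$.

It suffices to treat bounded potentials of compact support, with estimates uniform in the bound and the support. Indeed, the pressure of $\min(V,M)1_{r\le M}$ lies between $\mathcal P_V$ and its own Neumann pressure in any fixed box. It therefore converges to $\mathcal P_V$ as $M\to\infty$. A dilation by a factor tending to one restores the value of $a$. The same applies to hard disks. We take $M$, and then the side $L$ of a periodic box, as large as needed, and we omit terms that vanish in these limits.

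Set $R=a^{(2+\sigma)/4}$. Every potential below has scattering length $a$ and obeys $V\le Ca^\sigma r^{-2-\sigma}$ for $r>R$. Let $f$ be the increasing solution of $2\nabla^2f=Vf$ that equals $(g/4\pi)\log(r/a)$ outside the support. Since $4\pi rf'=\int_{|x|<r}Vf$, the function $v=Vf/g$ is a probability density. Integrating inward gives, for $r\ge R$,
$$4\pi rf'=g+O(a^c),\qquad f=1+\frac g{4\pi}\log\frac r{r_*}+O(a^c),\qquad r_*=\sqrt8\,e^{-\gamma}.\tag{4}$$
In particular $f(R)\ge c$, and the weight of $v$ beyond $R$ is negligible. We call $V$ *soft* if $f(0)\ge c$. In that case $\int V\le Cg$, and $|f-1|\le Cg\Lambda$ on bounded sets.

### B. Exact amplitudes

Let $\Psi$ be the positive, translation-invariant ground state in a particle-number sector that minimizes $H-N$. Let $E_0$ be this minimum, so that $K=H-N-E_0\ge0$ on Fock space. In terms of the field operator $\psi$, define
$$\alpha=\sqrt g\,\psi,\quad \varrho=\alpha^\dagger\alpha,\quad\bar\varrho=\langle\varrho\rangle,\quad \nu=\varrho-1,\quad W=V*\psi^\dagger\psi,$$
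$$\Phi_n(x)=\alpha(x_1)\cdots\alpha(x_n)\Psi,\qquad\chi_n=\Phi_n/f(x_1-x_2).$$
With $V_{ij}=V(x_i-x_j)$, the Schrödinger equation gives
$$\Big[K-\nabla^2-n+\sum_{i<j}V_{ij}+\sum_iW(x_i)\Big]\Phi_n=0 .\tag{5}$$
We first show that, pointwise,
$$\|\Phi_n\|\le C_n,\qquad\|\chi_n\|\le C_n .\tag{6}$$

Consider two particles in a Neumann square of side $l\in[g,1]$. On a ray from one of them, Dyson's inequality [17, 8] reads
$$\int_0^s(\phi'^2+\tfrac12V\phi^2)\,r\,dr\ge \frac{sf'(s)}{f(s)}\phi(s)^2\ge cg\,\phi(s)^2,\qquad l/4\le s\le l/2 .$$
Averaging over $s$ and using the Poincaré inequality, their energy is at least $cg/l^2$. Now divide a unit square $Q$ into squares with $l^2\sim g/A$, and group the particles in each into disjoint pairs. It follows that $j$ particles in $Q$ have Neumann energy at least $A(j-C_A/g)$, for any fixed $A$.

Take the inner product of Eq. (5) with $\Phi_n$ and drop $K$. Integrate against $\prod_i\vartheta(x_i)$, where $\vartheta\ge1_Q$ is smooth and compactly supported. The gradient and interaction terms dominate the Neumann energy in $Q$. Translation invariance and Hölder's inequality bound the other terms. For the particle number $N_Q$ we obtain
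$$A\big\langle 1_{N_Q\ge n}(N_Q-1)\cdots(N_Q-n+1)(N_Q-C_A/g)\big\rangle\le C_n\langle N_Q^n\rangle .$$
Choosing $A$ large shows that all moments of $gN_Q$ are bounded.

As in Ref. [18], Eq. (5) implies $(-\nabla^2+V_{12}-n)\|\Phi_n\|\le0$. Hence $\|\Phi_n\|\le e^ne^{\nabla^2}\|\Phi_n\|\le C_n$. The function $f(r)(1-nr^2/8)$, with $r=|x_1-x_2|\le2/\sqrt n$, is a positive supersolution. The maximum principle then gives the second bound in Eq. (6).

We will use the identities
$$W(x_1)\Phi_n=\int v(x_1-z)\,\alpha^\dagger(z)\,\chi_{n+1}(x_1,z,x_2,\dots)\,dz,\tag{7}$$
$$\Big\|\int\alpha^\dagger(z)F(z)dz\Big\|^2=g\int\|F\|^2+\iint\langle\alpha(z')F(z),\alpha(z)F(z')\rangle .\tag{8}$$
Let $\mathbf P$ be the total momentum. Since $\mathbf P\Psi=0$, the operator $e^{-\mathbf P^2/\kappa}$ averages Eq. (7) over common translations of the $x_i$, with a Gaussian of width $\kappa^{-1/2}$. Eqs. (6)–(8) give
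$$\|e^{-\mathbf P^2/\kappa}W(x_i)\Phi_n\|\le C(1+\sqrt{g\kappa}).\tag{9}$$

### C. Variation at fixed scattering length

Given two potentials $V_0$ and $V_1$, put $f_t=(1-t)f_0+tf_1$ and $V_t=2\nabla^2f_t/f_t$. At each point, $V_t$ is a convex combination of $V_0$ and $V_1$, and its scattering length is $a$. Differentiation gives
$$f_t^2\,\partial_tV_t=(V_1-V_0)f_0f_1=2\nabla\cdot(f_t^2\nabla\partial_t\log f_t).\tag{10}$$
This function has zero integral.

Let $\Phi(\mathbf r)=\Phi_2(\mathbf r/2,-\mathbf r/2)$. Let $G(r)$ be the angular average of $\|\Phi\|^2$, so that the pair density is $G/g^2$, and set $w=G/f^2$. By the Hellmann–Feynman theorem, for almost every $t$,
$$\frac{d\mathcal P_t}{dt}=-\frac1{2g^2}\int(V_1-V_0)f_0f_1\,[w_t(r)-w_t(0)]\,d^2r .\tag{11}$$
The constant $w_t(0)$ plays the role of the contact [19], and it has dropped out. We need the next term in $w$.

## III. Pair distribution at short distances

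### A. Spectral decomposition

We show that for $r/2\le r'\le r\le1$ and $f(r')\ge c$,
$$w(r)-w(r')\prec r^2\Lambda(r)^3 .\tag{12}$$

With $K'=K+\mathbf P^2/2$, Eq. (5) becomes
$$(-2\nabla^2+V+K')\Phi=-J,\qquad J=[W(\mathbf r/2)+W(-\mathbf r/2)-2]\Phi .\tag{13}$$
Let $\kappa_j=2^j\log^4(1/g)$. Let $\Pi_0$ and $\Pi_j$, $j\ge1$, be the spectral projections of $K'$ on $[0,\kappa_0]$ and $(\kappa_{j-1},\kappa_j]$. On the range of $\Pi_j$ we have $e^{-\mathbf P^2/\kappa_j}\ge e^{-2}$. So Eq. (9) gives
$$\|\Pi_jJ\|\le B\sqrt{\kappa_j}\,\Lambda(r),\qquad r\le2,\tag{14}$$
with $B=C$. We keep $B\ge\sqrt g$ as a parameter, since it will be improved in Sec. IV D.

For $j\ge1$, the norm $\|\Pi_j\Phi\|$ is a subsolution of $(-2\nabla^2+\kappa_j/2)u=B\sqrt{\kappa_j}\Lambda$. The function $\Lambda$ is superharmonic for $r<2$. Boundary values at $r=2$ contribute at most $Ce^{-c\sqrt{\kappa_j}}$ for $r\le1$. Thus
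$$\|\Pi_j\Phi\|\le CB\Lambda/\sqrt{\kappa_j},\qquad r\le1,\quad j\ge1 .\tag{15}$$

Split $\Phi$ into its angular average $\Phi_s$ and a remainder $\Phi_\perp$. By Bose symmetry, $\Phi_\perp$ contains only angular momenta of modulus at least two. The angular root mean square $u_j(r)$ of $\|\Pi_j\Phi_\perp\|$ is therefore a subsolution with the additional potential $8/r^2$. Since $(-2\nabla^2+8/r^2)\,r\Lambda\ge6\Lambda/r$, comparison on the unit disk gives
$$u_j\le CBr\Lambda\quad(j\ge1),\qquad u_0\prec[B+u_0(1)]\,r\Lambda .\tag{16}$$

The vectors $\xi_j=\Pi_j\Phi_s/f$ obey
$$2\nabla\cdot(f^2\nabla\xi_j)=f\,\Pi_j(K'\Phi_s+J_s).\tag{17}$$
Integrate over a disk and use that $f$ increases. Wherever $f\ge c$, we get $\|\xi_j'\|\le CB\sqrt{\kappa_j}\,r\Lambda$ for $j\ge1$, and $\|\xi_0'\|\prec r\Lambda$.

Now $w=\sum_j(\|\xi_j\|^2+u_j^2/f^2)$. Between $r'$ and $r$, the terms with $j\ge1$ change by at most
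$$CB^2\Lambda^2\sum_j\min(r^2,\kappa_j^{-1})\le CB^2r^2\Lambda^3 .\tag{18}$$
The term $j=0$ changes by $O_\prec(r^2\Lambda^2)$. This proves Eq. (12). For soft potentials, we may sum over dyadic radii and take $r'=0$.

### B. Removing the core

For $r<R$, replace $f$ by the parabola
$$\tilde f=f(R)-f'(R)(R^2-r^2)/2R .$$
The potential $\tilde V=2\nabla^2\tilde f/\tilde f$ is nonnegative and soft. It equals $V$ for $r>R$ and has the same $a$. We claim that
$$|\mathcal P_V-\mathcal P_{\tilde V}|\le R^2g^{-C}=O(a^{\sigma+c}).\tag{19}$$

Use the path of Sec. II C from $V$ to $\tilde V$. Eq. (13), together with $K'\ge0$ and $W\ge0$, gives
$$q\equiv\nabla\cdot(f^2\nabla w)\ge-2G\ge-C .$$
The flux $\int_{|x|<r}q$ thus decreases by at most $CR^2$ between $R$ and $2R$. Eq. (12) at these two radii then yields $\int_{|x|<R}|q|\le R^2g^{-C}$.

The function $\partial_t\log f_t$ vanishes for $r>R$ and is bounded by $1/[t(1-t)]$. Integrating by parts in Eqs. (10) and (11), we find $|d\mathcal P_t/dt|\le R^2g^{-C}/[t(1-t)]$. Within $R^2$ of the endpoints we use instead $|d\mathcal P_t/dt|\le C/g$, which follows from Eq. (6). Integration over $t$ proves Eq. (19).

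From now on, $V_0$ is the softened hard disk and $V_1$ is the softened version of Eq. (3). Every $V_t$ between them is soft. By Eqs. (6), (11) and (12), all the pressures $\mathcal P_t$ differ negligibly from $\mathcal P_{\rm hd}$.

We need one result from Ref. [9], Theorems 1.1 and 2.1. Let $\epsilon^{-1}=|\log(\rho a^2/|\log\rho a^2|)|$. Then, for small $\rho a^2$,
$$-C\rho^2\epsilon^{2+c}\le\mathcal E_{\rm hd}-4\pi\rho^2\epsilon\big[1+(2\gamma+\tfrac12+\log\pi)\epsilon\big]\le C\rho^2\epsilon^3|\log\epsilon| .\tag{20}$$
Using $\mathcal P\ge\rho-\mathcal E(\rho)$ at $\rho=1/g$, we conclude that
$$\mathcal P_t\ge\frac1{2g}-\frac1{32\pi}-Cg\log(1/g).\tag{21}$$
Secs. IV and V apply to each $V_t$, uniformly in $t$.

## IV. Fluctuations

### A. Overlaps of amplitudes

Define the momentum distribution by $\|\int\phi\,\alpha\Psi\|^2=\int|\hat\phi|^2d\mathcal M$. It is even. Since $\langle H-N\rangle\le0$, we have $\int p^2d\mathcal M\le C$. The size of the fluctuations is measured by
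$$\delta=g+\int p^2e^{-gp^2}d\mathcal M+\langle(e^{\nabla^2}\nu)^2\rangle .$$
For configurations $x,x'$ in any fixed bounded set, we claim that
$$\langle\chi_n(x),\chi_n(x')\rangle=\bar\varrho^{\,n}+O_\prec\big(\delta+g\Lambda'(x)+g\Lambda'(x')\big).\tag{22}$$
Here $\Lambda'(x)=1+\sum\Lambda(x_i-x_j)$, summed over all pairs except $(1,2)$. Since $|f-1|\le Cg\Lambda$, either $\chi_n$ may be replaced by $\Phi_n$ if that pair is included. Gaussian tails at distances much larger than the width are smaller than any power of $g$, and we drop them using Eq. (6).

Consider polynomials in $e^{\nabla^2}\varrho$, in forms $\int\phi\,\alpha$ with $\|\phi\|_1+g\|\phi\|_\infty\le C$, and in their adjoints. By normal ordering and Eq. (6), they have bounded expectations. For two such polynomials, Hölder's inequality in the spectral measure of $X^\dagger X$ gives
$$\|XY\Psi\|\le C_\eta\|Y\Psi\|^{1-\eta}.$$
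Extra factors of this kind therefore do not affect the estimates $\prec$ below.

Let $\beta_\tau=e^{\tau\nabla^2}\alpha$, $\beta=\beta_1(0)$ and $\mathcal N=\beta^\dagger\beta$. The operator $Y=e^{\nabla^2}\varrho(0)-\mathcal N$ is nonnegative, and $\langle Y\rangle=\int(1-e^{-2p^2})d\mathcal M\le C\delta$. Interpolation with its bounded moments gives $\langle Y^2\rangle\prec\delta$. Hence
$$\|(\mathcal N-1)\Psi\|^2\prec\delta,\qquad\langle\mathcal N\rangle=\bar\varrho+O(\delta).$$

Write $\beta_g(x_i)=\beta+\sum_\tau d_\tau$. Here $d_1=\beta_1(x_i)-\beta$. The other $O(\log(1/g))$ terms are the increments of $\beta_\tau(x_i)$ along a geometric sequence of times from $1$ to $g$. From their Fourier transforms and the evenness of $\mathcal M$,
$$\|d_\tau\Psi\|^2\le C\delta\tau,\qquad[d_\tau,d_\tau^\dagger]\le Cg/\tau,\qquad|\langle\beta^\dagger d_\tau\rangle|\le C\delta .$$
Put $T(x)=e^{g\nabla^2}\Phi_n=\prod_i\beta_g(x_i)\Psi$, and expand $\langle T(x),T(x')\rangle$.

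- A term with a factor $d$ on each side is $O_\prec(\delta)$.
- If $d_\tau$ and $d_{\tau'}$ stand on the same side, with $\tau\ge\tau'$, move $d_\tau$ to the other side. The term is $\prec\sqrt{\delta/\tau}\sqrt{\delta\tau'}\le\delta$.
- A term with a single $d$ is $\langle p(\mathcal N)\beta^\dagger d\rangle$ or its conjugate, with $p$ a polynomial. It equals $p(1)\langle\beta^\dagger d\rangle+O_\prec(\delta)=O_\prec(\delta)$.
- The term without $d$ is $1+n\langle\mathcal N-1\rangle+O_\prec(\delta)=\bar\varrho^{\,n}+O_\prec(\delta)$.

Thus $\langle T(x),T(x')\rangle=\bar\varrho^{\,n}+O_\prec(\delta)$.

It remains to compare $\chi_n$ with $T$. We have $\|\nabla^2T\|\prec\sqrt{\delta/g}$. The heat semigroup contains the factor $e^{-\tau\mathbf P^2/n}$, so Eq. (9) applies to it. Applying $e^{g\nabla^2}$ to Eq. (5) gives $\|KT\|\prec\sqrt{\delta/g}$, and hence $\|(1-e^{-2gK})T\|\prec\delta$.

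Next apply Duhamel's formula to Eq. (5) over a time $g$, with generator $K-\nabla^2+V_{12}$. The $W$ terms contribute at most $C\int_0^g(1+\sqrt{g/\tau})\,d\tau\le Cg$. Each other pair contributes at most
$$Cg\int_0^ge^{2\tau\nabla^2}v\,d\tau\le Cg\,v*\Lambda\le Cg\Lambda,$$
where the last step uses that $v$ is radial. Therefore
$$\chi_n(x)=e^{-gK}\int\pi_x(dx')\,\chi_n(x')+O(g\Lambda'(x)),$$
$$\pi_x(dx')=\frac{f(x_1'-x_2')}{f(x_1-x_2)}\,e^{g(\nabla^2-V_{12})}(x,x')\,dx' .$$
The zero-energy equation makes $\pi_x$ a probability measure. Since $f\ge c$, it is dominated by a constant times a Gaussian of width $O(\sqrt g)$.

The same argument with $V_{12}$ treated as a source gives $\chi_n(x')=e^{-gK}T(x')$, with error $Cg\sum_{i<j}\Lambda(x_i'-x_j')$. This error has $\pi_x$-average $O_\prec(g)$. So $\chi_n(x)$ is an average of vectors $T(x')$, up to $O_\prec(\delta+g\Lambda'(x))$. This proves Eq. (22).

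### B. Size of the fluctuations

Let $\ell=g^{c_0}$, where $c_0>0$ is small. Define
$$\theta=e^{-r^2/\ell^2},\qquad\mathbf b=\theta\nabla\log f,\qquad\mathbf B_i=\sum_{j\ne i}\mathbf b(x_i-x_j),$$
$$D=L^{-2}\sum_i\|(\nabla_i-\mathbf B_i)\Psi\|^2 .$$
We expand the square and integrate by parts. Then $\langle H\rangle$ equals $L^2D$, plus the energy of a pair potential $U$, minus the expectation of $\sum\mathbf b_{ij}\cdot\mathbf b_{ik}$ over distinct triples. The pair potential is
$$U=(1-\theta)V-2\theta'f'/f+2\theta(1-\theta)(f'/f)^2 .$$
By Eq. (4), $U=g\omega_\ell+U_2$, where
$$U_2=-\frac{g^2}{4\pi}\,\omega_\ell\log\frac r{r_*}+\frac{g^2}{8\pi^2r^2}\,\theta(1-\theta),\tag{23}$$
up to an error $O_\prec(g^3)$ in $L^1$.

Since $\int\mathbf b=0$, the constant in Eq. (22) drops out of the three-body term. Also $\int|\mathbf b|\le Cg\ell$. With $\varphi=\omega_{\ell/\sqrt2}$ and $y=\varphi*\nu$, we obtain
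$$\frac12-g\mathcal P=gD+\frac12\langle y^2\rangle-\frac{g\bar\varrho}{2}\int_k\hat\omega_\ell+\frac1{2g}\int U_2G+O_\prec(\ell^2\delta).\tag{24}$$
Eq. (21) now gives $gD+\langle y^2\rangle\prec g\ell^{-2}+\ell^2\delta$. This bounds the last term in $\delta$.

For the middle term, write
$$\nabla\Phi_1(x)=\Xi(x)+g^{-1}\int\mathbf b(x-z)\,\alpha^\dagger(z)\Phi_2(x,z)\,dz,\qquad\|\Xi\|^2=gD .$$
Apply $e^{g\nabla^2/2}$ and use Eq. (8) on the integral. The first term of Eq. (8) is at most $Cg\log(1/g)$. The second is $O_\prec(\ell^2\delta)$, by Eq. (22) and $\int\mathbf b=0$. Altogether $\delta\prec g\ell^{-2}+\ell^2\delta$. Since $c_0$ is arbitrarily small,
$$\delta\prec g .\tag{25}$$

### C. Mean density

Let $\zeta=\int\vartheta\,\alpha$, where $\vartheta$ is now a fixed smooth probability density supported in the unit disk. Eqs. (5), (7) and (22) give
$$\langle\zeta^\dagger K\zeta\rangle=\bar\varrho-\bar\varrho^{\,2}+O_\prec(g).$$
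On the other hand, the double-commutator inequality [20] gives
$$0\le\langle\zeta^\dagger K\zeta\rangle\le\langle[\zeta,[K,\zeta^\dagger]]\rangle\le Cg\Big(1+\frac{\bar\varrho}g\int V\Big)\le Cg .$$
As $(\bar\varrho-1)^2\le\delta$, it follows that $\bar\varrho=1+O_\prec(g)$. The right side of Eq. (22) is therefore $1+O_\prec(g\Lambda'(x)+g\Lambda'(x'))$.

From here on, $\langle\cdot\rangle$ includes a spatial average, and $\|\cdot\|_p$ denotes the corresponding norm of a random field. Apply Eq. (22) to kernels supported in one unit square, and sum over squares $Q$. For any kernel $\phi$, this gives
$$\|\phi*\nu\|_2\prec\sqrt g\sum_Q\|\phi\|_{L^2(Q)} .\tag{26}$$
Define the measure $\Sigma$ by $\|\phi*\nu\|_2^2=\int|\hat\phi|^2d\Sigma$. Then $\Sigma(|k|\le k_0)\prec gk_0^2$ for $k_0\ge1$. For radial $\phi$,
$$\int\hat\phi\,d\Sigma=g\bar\varrho\,\phi(0)+\int\phi\,(G-2\bar\varrho+1).\tag{27}$$

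### D. Short distances revisited

We now gain a factor $g$ in Eq. (12):
$$w(0)=1+O_\prec(g),\qquad w(r)-w(0)\prec g\,r^2\Lambda^3\quad(r\le1).\tag{28}$$
The first statement is a case of Eq. (22).

For $\kappa_0\le\kappa\le1/g$, expand $\|e^{-\mathbf P^2/\kappa}(W(x_1)-1)\Phi\|^2$ using Eqs. (7) and (8). The first term of Eq. (8) is $O(g\kappa)$. What remains is an average of overlaps of four-, three- and two-particle amplitudes, with weights $1,-2,1$. Their leading terms cancel by Eq. (22).

The pair $(x_1,z)$ of Eq. (7) does not occur in $\Lambda'$. The other logarithms are averaged with $v$ or with the Gaussian, and give $O_\prec(\Lambda(r))$. The same calculation applies to a single overlap. Thus
$$\|e^{-\mathbf P^2/\kappa}J(\mathbf r)\|^2\prec g\kappa\Lambda(r),\qquad\langle\Phi(\mathbf r'),e^{-\mathbf P^2/\kappa_0}J(\mathbf r)\rangle\prec g\Lambda(r)\Lambda(r').$$
For $\kappa>1/g$, the first bound already follows from Eq. (9). So Eq. (14) holds with $B=g^{1/2-\eta}$. Also $u_0(1)\prec\sqrt g$ by Eq. (22). Eqs. (16) and (18) now prove Eq. (28), except for the term $\|\xi_0\|^2$.

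By Eqs. (15) and (22), both $\Pi_0\Phi$ and $e^{\mathbf P^2/\kappa_0}\Pi_0\Phi$ differ from $\Phi$ by $O_\prec(\sqrt g\Lambda)$. It follows that
$$\langle\Pi_0\Phi(\mathbf r'),\Phi(\mathbf r)\rangle-1\quad\text{and}\quad\langle\Pi_0\Phi(\mathbf r'),J(\mathbf r)\rangle\quad\text{are}\quad O_\prec(g\Lambda(r)\Lambda(r')).$$
Let $\bar\Phi=\int\vartheta\,\Phi\,d^2r$. Eq. (13) gives
$$K'\bar\Phi=\int(2\nabla^2\vartheta-V\vartheta)\Phi-\int\vartheta J .$$
Pairing with $\Pi_0\bar\Phi$ yields $\langle\bar\Phi,K'\Pi_0\bar\Phi\rangle\prec g$. Since $\|\Phi-\bar\Phi\|\prec\sqrt g\Lambda$, we also have $\langle\Phi,K'\Pi_0\Phi\rangle\prec g\Lambda^2$.

Eq. (17) now gives $\|\xi_0'\|\prec\sqrt g\,r\Lambda$, and
$$\nabla\cdot(f^2\nabla\|\xi_0\|^2)=2f^2\|\xi_0'\|^2+\operatorname{Re}\langle\Pi_0\Phi_s,K'\Phi_s+J_s\rangle\prec g\Lambda^2 .$$
Two radial integrations complete the proof of Eq. (28).

## V. Pair distribution at the healing length

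Let $S(k)=k/\sqrt{k^2+2}$ be the Bogoliubov structure factor. Let $\Omega=\ell^{-c_1}$, with $c_1>0$ small. We show that for $\Omega^{-1}\le s,s'\le\Omega$,
$$\int(\omega_s-\omega_{s'})G=g\int_k(\hat\omega_s-\hat\omega_{s'})(S-1)+O_\prec(g\ell\,\Omega^C).\tag{29}$$
The method is to complete a square in the density fluctuations, as in the collective-variable approach of Bogoliubov and Zubarev [21]. We truncate these fluctuations to control the cubic terms.

### A. Lower bound on the kinetic term

Write $y=y_<+y_>$, where $y_<$ is $y$ clipped to the interval $[-g^{2/5},g^{2/5}]$. With $\hat\omega=\hat\omega_\ell$, define
$$m=m_0+\varepsilon m_1,\qquad m_0=\frac{1-S^{-1}}2,\qquad m_1=\frac{(\hat\omega_s-\hat\omega_{s'})S}{k^2\hat\omega},\qquad|\varepsilon|\le\ell .$$
Let $\mathbf u$ be the kernel with Fourier transform $i\mathbf k\,m\hat\varphi$, and put $\mathbf Z=\mathbf u*y_<$. The Mikhlin multiplier theorem gives $\|\mathbf Z\|_p\le C_pg^{2/5}$ for $1<p<\infty$. The first and second derivatives of $\mathbf u$ have $L^1$ norm at most $\ell^{-C}$. Those of $\mathbf Z$ are therefore bounded pointwise by $g^{2/5}\ell^{-C}$.

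We expand $\sum_i\|(\nabla_i-\mathbf B_i-\mathbf Z(x_i))\Psi\|^2\ge0$ and integrate by parts:
$$gD\ge-\langle\varrho\,\nabla\cdot\mathbf Z\rangle-\langle\varrho\,\mathbf Z^2\rangle-2\langle\varrho\,\mathbf B\cdot\mathbf Z\rangle-g\big\langle1_{|y|<g^{2/5}}\,(\mathbf u\cdot\nabla\varphi)*\varrho\big\rangle .$$
The last term comes from the dependence of $y$ on the particle that is differentiated. For any field $F$ and $0<l\le1$, Eq. (26) applied to the kernel of $(1-l^2\nabla^2)^{-1}$ gives
$$\langle\nu F\rangle\prec\sqrt g\,l^{-1}\|(1-l^2\nabla^2)F\|_2 .\tag{30}$$

We evaluate the four terms in turn. Functions of $k$ inside brackets act as Fourier multipliers.

1. The first term equals $\langle y,k^2m\,y_<\rangle$.

2. In the second, Eq. (30) with $l=1$ replaces $\varrho$ by $1$, with error $O_\prec(g^{13/10}\ell^{-C})$. This leaves $-\langle y_<,k^2\hat\omega m^2y_<\rangle$. The zero mode is absent from $\mathbf Z$, and including it by continuity only lowers the bound.

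3. In the third, take $l=g^{1/3}$ and write $\mathbf b=g(\mathbf b_1+\mathbf b_2)$, with $\mathbf b_1=(\theta-e^{-r^2/l^2})\,\mathbf r/4\pi r^2$.

   The kernel $\mathbf b_2$ is odd, and $\int r|\mathbf b_2|\prec l^2$. Symmetrizing over the two particles leaves a difference of two values of $\mathbf Z$. By Eq. (6), its contribution is $\prec l^2g^{2/5}\ell^{-C}=g^{16/15}\ell^{-C}$.

   For $\mathbf b_1$, apply Eq. (30) to $F=(\mathbf b_1*\nu)\cdot\mathbf Z$. By Eq. (26), $\mathbf b_1*\nu$ and its derivatives up to second order, scaled by $l$, have $L^2$ norm $O_\prec(\sqrt g)$. Interpolation with the moments from Eq. (6) extends this to exponents slightly above $2$, so Hölder's inequality applies. The error in replacing $\varrho$ by $1$ is $\prec l^{-1}g^{7/5}\ell^{-C}=g^{16/15}\ell^{-C}$.

   What remains is $\langle y,(\hat\omega_l-\hat\omega)m\,y_<\rangle$. Here $\hat\omega_l$ may be replaced by $1$, with error $O_\prec(l^2g\ell^{-2})$.

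4. In the fourth, Chebyshev's inequality shows that the indicator vanishes with probability $O_\prec(g^{1/5}\ell^{-2})$. With Eq. (26), the term is $-g\int_kk^2\hat\omega m+O_\prec(g^{6/5}\ell^{-C})$.

We now fix $c_0$ so small that $g^{1/15}\ell^{-C}\le\ell^2$. Then
$$gD\ge\langle y,(k^2+1-\hat\omega)m\,y_<\rangle-\langle y_<,k^2\hat\omega m^2y_<\rangle-g\int_kk^2\hat\omega m-O_\prec(g\ell^2).\tag{31}$$

### B. Large fluctuations

Take $\varepsilon=0$, and define
$$E_1=k^2\hat\omega m_0^2,\qquad E_2=(1-\hat\omega)(m_0+k^2m_0^2).$$
By Eq. (A1), the sum of $\frac12\langle y^2\rangle$ and the two brackets in Eq. (31) is
$$\tfrac12\langle y\,y_>\rangle+\langle y_>,E_1y_<\rangle+\langle y,E_2y_<\rangle .$$
Eq. (A1) also shows that $E_1$ has a positive kernel of total weight $\frac12$. Thus $|E_1y_<|\le\frac12g^{2/5}$. Since $y\,y_>=y_>^2+g^{2/5}|y_>|$, the first two terms add up to at least $\frac12\langle y_>^2\rangle$.

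Further, $|E_2|\le C\ell^2$, so $\|E_2y\|_2^2\prec g\ell^2$. The whole sum is therefore at least
$$\tfrac14\langle y_>^2\rangle+\langle y,E_2y\rangle-O_\prec(g\ell^2).$$

We insert this in Eq. (24). By Eqs. (A2)–(A4), the constants add up to $g/32\pi$. Restoring $\varepsilon$, we have
$$\frac12-g\mathcal P\ge\frac g{32\pi}+\frac14\langle y_>^2\rangle+\varepsilon X-\varepsilon^2\langle y_<,k^2\hat\omega m_1^2y_<\rangle-O_\prec(g\ell^2),\tag{32}$$
where
$$X=\langle y,(k^2+1-\hat\omega)m_1y_<\rangle-2\langle y_<,k^2\hat\omega m_0m_1y_<\rangle-g\int_kk^2\hat\omega m_1 .$$
The constant in Eq. (32) matches that in Eq. (21). Setting $\varepsilon=0$ therefore gives $\langle y_>^2\rangle\prec g\ell^2$.

### C. Structure factor

The multiplier $m_1$ has Gaussian decay beyond $k\sim\Omega$. By the bound on $\Sigma$ and the result just obtained, the coefficient of $\varepsilon^2$ is $O_\prec(g\Omega^C)$. Taking $\varepsilon=\pm\ell$ in Eq. (32) yields $X\prec g\ell\,\Omega^C$.

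To the same accuracy, we can replace $y_<$ by $y$ in $X$. We can also drop the terms proportional to $1-\hat\omega\le\ell^2k^2$. Since $1-2m_0=1/S$, what is left is
$$X=\int(\hat\omega_s-\hat\omega_{s'})\,d\Sigma-g\int_k(\hat\omega_s-\hat\omega_{s'})S+O_\prec(g\ell\,\Omega^C).$$
Together with Eq. (27), this proves Eq. (29).

## VI. Pressure and energy density

### A. Pressure

Let $\Delta G=G-w(0)f^2$. It is $O_\prec(gr^2\Lambda^3)$ for $r\le1$, and $O(\log^2(2+r))$ for $r\ge1$.

In Eq. (11), the region $r<R$ contributes $O(R^2g^{-C})$. For $r>R$, we have $V_0=0$ and $f_0f_1/f_t^2=1+O(a^c)$. The remainder in Eq. (3) contributes $O(a^{\sigma'}g^{-C})$. Using Eq. (A5),
$$\frac{d\mathcal P_t}{dt}=-\frac{\pi\lambda}{g^2\,\Gamma(1+\sigma/2)}\int_0^\infty\frac{ds}{s^{1+\sigma}}\int\omega_s\,\Delta G+O(a^{\sigma+c}).\tag{33}$$

For $s<\Omega^{-1}$, Eq. (28) bounds the inner integral by $O_\prec(gs^2\Lambda(s)^3)$. For $s>\Omega$, Eq. (27) and the bound on $\Sigma$ give $O_\prec(g\log^2s)$. These two ranges contribute $O_\prec(g\Omega^{\sigma-2}+g\Omega^{-\sigma})$ to the $s$ integral.

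In the remaining range we use Eq. (29) with $s'=\Omega^{-1}$. By Eqs. (4) and (28),
$$w(0)\int(\omega_s-\omega_{s'})f^2=\frac g{2\pi}\log\frac s{s'}+O_\prec(g^2),\qquad\frac1{2\pi}\log\frac s{s'}=-\int_k\frac{\hat\omega_s-\hat\omega_{s'}}{k^2}.$$
The function $S-1+k^{-2}$ is positive and is $O(k^{-4})$ at large $k$. Eq. (28) bounds $\int\omega_{s'}\Delta G$, so
$$\int\omega_s\,\Delta G=-g\int_k(1-\hat\omega_s)(S-1+k^{-2})+O_\prec(g\Omega^{-2}+g\ell\,\Omega^C).\tag{34}$$
For small $c_1$, all errors in Eq. (33) are of relative order $g^c$. The remaining integrals are Eqs. (A5) and (A6), and the result does not depend on $t$.

We integrate over $t$, restore the cores with Eq. (19), and reinstate $\mu$. For every potential obeying Eq. (3), there is a $c>0$ such that, as $\mu\to0$,
$$\boxed{\ \mathcal P_V(\mu)-\mathcal P_{\rm hd}(\mu)=A_\sigma\,\frac{\lambda\,\mu^{2+\sigma/2}}{g}\,\big[1+O(g^c)\big],\ }\tag{35}$$
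where
$$A_\sigma=\frac{\Gamma(1-\sigma/2)^2\;\Gamma\big((3+\sigma)/2\big)}{2^{\sigma/2}\sqrt\pi\;\sigma^2\;\Gamma(2+\sigma/2)} .\tag{36}$$

### B. Energy density

We have $\mathcal E(\rho)=\sup_\mu[\mu\rho-\mathcal P(\mu)]$. Let $\mu_V$ and $\mu_{\rm hd}$ be maximizers for the two gases, and let $\Delta\mathcal P$ denote Eq. (35). Then
$$-\Delta\mathcal P(\mu_{\rm hd})\le\mathcal E_V-\mathcal E_{\rm hd}\le-\Delta\mathcal P(\mu_V).$$
By Eqs. (20) and (35), both pressures are $(\mu^2/2g)[1+O(g^c)]$. Convexity then places both maximizers at $8\pi\rho Y[1+O(Y^c)]$, where $Y=|\log\rho a^2|^{-1}$. Hence
$$\boxed{\ \mathcal E_V(\rho)-\mathcal E_{\rm hd}(\rho)=-A_\sigma\,\lambda\,(8\pi Y)^{1+\sigma/2}\rho^{2+\sigma/2}\,\big[1+O(Y^c)\big].\ }\tag{37}$$

For aligned dipoles, $V=2r_0/r^3$, where $r_0$ is the dipolar length and $a=e^{2\gamma}r_0$. Since $A_1=2\sqrt2/3$, the leading differences are
$$\mathcal P_{\rm dip}-\mathcal P_{\rm hd}\simeq\frac{4\sqrt2}{3}\,\frac{r_0\,\mu^{5/2}}g,\qquad\mathcal E_{\rm dip}-\mathcal E_{\rm hd}\simeq-\frac{128\,\pi^{3/2}}3\,\frac{r_0\,\rho^{5/2}}{|\log\rho a^2|^{3/2}} .\tag{38}$$

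Eqs. (35)–(38) are our main results. The coefficient is the one that formal Bogoliubov theory would give if the nonanalytic part $\propto k^\sigma$ of the potential were inserted and the two-body contribution subtracted. The proof shows that no other effect, including the core and three-body scattering, competes with it.

## VII. Summary

We have compared the ground state of a two-dimensional Bose gas with a repulsive tail $r^{-2-\sigma}$, $0<\sigma<2$, to that of hard disks with the same scattering length. The two equations of state agree to all orders in the coupling constant. Any term of Eq. (2) that holds for hard disks therefore holds for these potentials as well. We have obtained the first term that distinguishes them, with a closed-form coefficient and a controlled error. It depends on the potential only through $a$ and the tail.

We have not computed further coefficients of the hard-disk series itself, and the exponent $c$ in the error terms is not optimized. The case $\sigma\ge2$ is not covered: $A_\sigma$ has a double pole at $\sigma=2$, where short distances begin to contribute.

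## Appendix: Formulas

The multiplier $m_0$ satisfies
$$k^2m_0^2=\tfrac12+k^2m_0=\frac1{2\pi}\int_0^2\frac{\sqrt{z(2-z)}}{k^2+z}\,dz .\tag{A1}$$
The last expression is a positive superposition of Yukawa kernels and equals $\frac12$ at $k=0$.

Three constants enter Eq. (32). The first comes from the self-energy terms in Eqs. (24) and (31). We use $k^2m_0^2=\frac12e^{-z}$ with $k^2+1=\cosh z$, and find
$$-\int_k\hat\omega\,(\tfrac12+k^2m_0)=-\frac1{16\pi}\Big[\log\frac8{\ell^2}-\gamma-\frac12\Big]+O_\prec(\ell^2).\tag{A2}$$

For the second, we use Eq. (22) together with
$$\int\omega_\ell\log r=\log\ell-\frac\gamma2,\qquad\int_0^\infty\theta(1-\theta)\frac{dr}r=\frac12\log2 .$$
This gives
$$\frac1{2g^2}\int U_2G=\frac1{16\pi}\Big[\log\frac8{\ell^2}-\gamma+\log2\Big]+O_\prec(g).\tag{A3}$$

For the third, note that $\langle y,E_2y\rangle=\int\hat\omega E_2\,d\Sigma$ and
$$\hat\omega E_2=-\frac1{16}\int_{\ell^2}^{2\ell^2}\hat\omega_s\,d(s^2)+O\Big(\frac{\ell^2\hat\omega}{1+k^2}\Big).$$
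We evaluate the first part with Eqs. (22) and (27), and bound the second with the estimate on $\Sigma$:
$$\langle y,E_2y\rangle=-\frac{g\log2}{16\pi}+O_\prec(g\ell^2).\tag{A4}$$

The integrals needed in Sec. VI are
$$\int_0^\infty\frac{ds}{s^{1+\sigma}}\,\omega_s(r)=\frac{\Gamma(1+\sigma/2)}{2\pi\,r^{2+\sigma}},\qquad\int_0^\infty\frac{ds}{s^{1+\sigma}}(1-\hat\omega_s)=\frac{\Gamma(1-\sigma/2)}\sigma\Big(\frac k2\Big)^\sigma,\tag{A5}$$
$$\int_kk^\sigma\,(S-1+k^{-2})=\frac{2^{1+\sigma/2}}{4\pi^{3/2}}\,\Gamma\Big(\frac{3+\sigma}2\Big)\,\Gamma\Big(-1-\frac\sigma2\Big).\tag{A6}$$
Eq. (A6) converges for $0<\sigma<2$. It is Euler's beta integral in the variable $k^2/2$, with the two leading powers at infinity subtracted.
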